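# On the Minimum Chordal Completion of Grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest number of edges whose addition makes a graph chordal is also the smallest fill attainable in the Cholesky factorization of a matrix with that graph. For the model problems of sparse elimination, the five-point and nine-point $n\times n$ grids, this number has been known since 1973 to be of order $n^2\log n$. Nested dissection attains the leading constants $31/8$ and $31/4$. In this article we determine the optimal constants, which are $2+5\sqrt2/4\approx3.768$ and $4+5\sqrt2/2\approx7.536$. In particular, classical nested dissection is not asymptotically optimal. Our lower bound uses a counting inequality for curves that enclose part of a mesh, and combines it with a sharp isoperimetric inequality for pairs of regions. The results hold for meshes on every convex polygon.

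*Key words:* networks/graphs; chordal completion; nested dissection; isoperimetric inequalities

## 1. Introduction

A graph is *chordal*, or triangulated, if it has no induced cycle on four or more vertices. The *minimum chordal completion problem* (MCCP) asks for the least number $\operatorname{fill}(G)$ of new edges that make a graph $G$ chordal. If $G$ describes the nonzero pattern of a positive definite matrix, then $\operatorname{fill}(G)$ is the least number of new nonzeros in a Cholesky factor over all pivot orders, ignoring cancellation (Rose 1972). The problem is NP-hard (Yannakakis 1981).

Square grids are the standard instances on which ordering methods are compared. George (1973) introduced *nested dissection* and showed that it completes the nine-point $n\times n$ grid with $\frac{31}{4}n^2\log_2n+O(n^2)$ edges. On the five-point grid, a well-known variant that cuts along the diagonals halves the constant. Hoffman et al. (1973) proved that every ordering has $\Omega(n^2\log n)$ fill. Chung and Mumford (1994), motivated by computer vision, also gave bounds of this order.

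These lower bounds do not match nested dissection in the leading constant. Later work extended the method to planar graphs (Lipton et al. 1979) and developed approximation algorithms (Agrawal et al. 1993, Fomin et al. 2015), but those guarantees are too coarse to identify the constant. To the best of our knowledge, its value has remained open.

Bergman et al. (2016) study the MCCP without elimination orderings, by counting edges on cycles. Their formulation rests on the *chordal inequality*, which says that a cycle $C$ of a chordal graph has at least $|C|-3$ chords. They prove it by cutting $C$ along a chord and applying induction to the two resulting cycles. Small grids appear among their benchmarks, but they do not consider the asymptotic question.

**Our Contributions.** We use a similar induction on closed curves with an interior. A standard property of chordal graphs implies that a curve whose vertices are pairwise adjacent can always be cut by a path with the same property. The quantity that corresponds to $|C|-3$ in our induction is of order $A\log A$, where $A$ is the enclosed area. We find its exact coefficient and give a matching construction. Table 1 summarizes the outcome.

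*Table 1. Coefficient of $n^2\log_2 n$ in the fill of the $n\times n$ grid.*

| Grid | Nested dissection | Optimum (Theorem 1) |
|---|---|---|
| five-point | $31/8=3.875$ | $2+5\sqrt2/4=3.7677\ldots$ |
| nine-point | $31/4=7.75$ | $4+5\sqrt2/2=7.5355\ldots$ |

The construction is George's dissection applied to rectangles of aspect ratio $\sqrt2$. Halving the longer side of a rectangle is common practice, although we have not seen the resulting constants in print. The main contribution is the proof that no chordal completion has a smaller leading term.

**Organization of the Paper.** We fix notation in §2 and give the construction in §3. In §4 we derive a counting inequality that holds for every chordal completion of a mesh. We prove the isoperimetric inequality in §5 and the main theorem in §6. Two technical lemmas are proved in the supplement.

## 2. Notation and Terminology

Logarithms are to base 2, and
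$$\gamma:=2+\tfrac{5\sqrt2}{4}.$$

A *cell* is a closed unit square with corners in $\mathbb Z^2$, and its four unit segments are its *sides*. We use two ways of *marking* lattice points, indexed by their density $\mu$ along a lattice line. For $\mu=1$ all points are marked. For $\mu=\frac12$ the points with even coordinate sum are marked. In both cases every side has a marked endpoint.

For a bounded set $X\subseteq\mathbb R^2$, the *mesh* $M_\mu(X)$ has the marked points of $X$ as vertices. Two vertices are adjacent if they are corners of a common cell.

**Example 1.** The nine-point $n\times n$ grid is $M_1((n-1)\Omega)$ with $\Omega=[0,1]^2$. The map $(i,j)\mapsto(i+j,i-j)$ identifies the five-point grid, that is, the ordinary grid graph, with $M_{1/2}((n-1)\Omega')$. Here $\Omega'$ is a tilted square of area 2.

The *area* $|R|$ of a set $R$ of cells is its cardinality. Its *span* $s(R)$ is the number of rows plus the number of columns that contain a cell of $R$. Hence
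$$|R|\le s(R)^2/4.$$

A *region* is the set of cells enclosed by a simple closed curve made of sides. This curve is its *boundary*, and it has length at least $2s(R)$. A *crosscut* of $R$ is a simple path of sides that joins two distinct boundary points and otherwise lies in the interior of $R$. It divides $R$ into two regions $R_1$ and $R_2$, and we call $(R;R_1,R_2)$ a *split*.

## 3. Dissection by Self-Similar Rectangles

We begin with the upper bound. Implied constants may depend on the polygon $\Omega$, whose area we denote by $|\Omega|$.

**Proposition 1.** *For every convex polygon $\Omega$, the mesh $M_\mu(n\Omega)$ has a chordal supergraph with at most $2\gamma\mu^2|\Omega|\,n^2\log n+O(n^2)$ edges.*

*Proof.* Take an axis-parallel rectangle of size $a_0\times\sqrt2a_0$, with $a_0=\Theta(n)$, that contains $n\Omega$ with a margin of 2. Halve it across its longer dimension and repeat in both halves. The rectangles at level $j$ have size $a_j\times\sqrt2a_j$, where $a_j=2^{-j/2}a_0$. Stop at the first level $J$ with $a_J\le2$, so that $J=2\log n+O(1)$. Then round all coordinates down to integers.

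For each rectangle of level less than $J$, make the marked points on its boundary and on its cut into a clique. For each rectangle of level $J$, make all its marked points into a clique. The graph built inside a rectangle meets the remainder in the clique on its boundary, so the result is chordal. Its restriction to $n\Omega$ is chordal too. It contains the mesh because every cell of the initial rectangle lies in a rectangle of level $J$.

Consider a rectangle of level $j<J$. It has $b=2\mu(1+\sqrt2)a_j+O(1)$ marked points on its boundary and $r=\mu a_j+O(1)$ further marked points on its cut. Pairs of boundary points have been counted at earlier levels, so the rectangle contributes at most
$$rb+\binom r2=\mu^2\left(\tfrac52+2\sqrt2\right)a_j^2+O(a_j)=\gamma\mu^2\cdot\sqrt2a_j^2+O(a_j)$$
edges. Only rectangles that meet $n\Omega$ contribute. Before rounding, those of level $j$ lie within distance $O(a_j)$ of $n\Omega$, so their total area is at most $|\Omega|n^2+O(na_j)$. Level $j$ therefore contributes at most
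$$\gamma\mu^2|\Omega|n^2+O(na_j+n^2/a_j).$$
The error terms sum to $O(n^2)$, and level $J$ contributes $O(n^2)$. ∎

**Example 2.** Let $\mu=1$. Halving an $a\times a$ square costs about $\frac92a^2$ edges, and halving the two halves costs about $\frac{13}4a^2$. The sum $\frac{31}4a^2$ gives George's constant. Two levels of the construction above cost only $2\gamma$ edges per unit of area.

## 4. Chordal Inequalities for Regions

We now turn to the lower bound. Fix a lattice square $S$ of $k\times k$ cells, with $k\ge3$, and let $N=k^2$. Its boundary is called the *frame*. Let $G$ be the mesh on the interior of $S$, and let $H$ be a chordal supergraph of $G$ with the same vertices. From now on, "vertex" means a vertex of $G$, so no point of the frame is a vertex.

For a region $R\subseteq S$, let $b(R)$ be the number of vertices on its boundary. We call $R$ *sealed* if these vertices form a clique of $H$. In particular, $S$ is sealed.

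We use the chordal inequality in the following form.

**Lemma 1** (Bergman et al. 2016, Lemma 1 and Proposition 1). *Every cycle $C$ of a chordal graph has at least $|C|-3$ chords.*

It implies a standard property of chordal graphs.

**Lemma 2.** *Let $K$ be a clique of $H$, and let $D$ be a nonempty connected set of vertices disjoint from $K$. If every vertex of $K$ has a neighbor in $D$, then some vertex of $D$ is adjacent to all of $K$.*

*Proof.* Choose $v_0\in D$ with the most neighbors in $K$, and suppose that $w\in K$ is not one of them. Let $v_0,\dots,v_m=w$ be a shortest path in $H[D\cup\{w\}]$.

If $u\in K$ is adjacent to $v_0$, then $(u,v_0,\dots,v_m)$ is a cycle, and by Lemma 1 it has at least $m-1$ chords. The only candidates are $uv_1,\dots,uv_{m-1}$, so all of them are present. Thus $v_{m-1}$ is adjacent to $w$ and to every neighbor of $v_0$ in $K$, a contradiction. ∎

The next result provides the analogue of a chord for regions. It is close in spirit to the carvings of Seymour and Thomas (1994) and to the description of planar triangulations by curves in Bouchitté et al. (2003).

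**Proposition 2.** *Every sealed region $R$ with at least two cells has a crosscut whose vertices, together with those on the boundary of $R$, form a clique of $H$.*

*Proof.* Let $Z$ be the boundary of $R$. Fix a side $z_0$ of $Z$, and let $c_0$ be the cell of $R$ that contains it.

Consider any clique $K$ of $H$ that lies in $R$ and contains the vertices of $Z$. Call a side *blocked* if each of its endpoints either belongs to $K$ or is not a vertex. All sides of $Z$ are blocked. Let $F(K)$ be the set of cells reachable from $c_0$ by crossing unblocked sides. Let $D(K)$ be the set of vertices outside $K$ that are corners of cells of $F(K)$. Choose $K$ to minimize $|D(K)|$, and write $F$ and $D$ for the corresponding sets.

The sides that belong to exactly one cell of $F$ are blocked. They form a graph in which every degree is even, and they include $z_0$. Hence $z_0$ lies on a cycle $Z'$ of such sides. If $Z'\ne Z$, then $Z'$ contains a crosscut of $R$, because it shares at least two points with $Z$. All vertices of this crosscut belong to $K$, as required.

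Suppose that $Z'=Z$. Then every side of $Z$ belongs to a cell of $F$. Since $R$ is not a single cell, neither is $F$. Every cell of $F$ therefore has an unblocked side, and hence a corner in $D$. The set $D$ is connected in $G$, since the vertices of a cell are pairwise adjacent and two cells separated by an unblocked side share a vertex of $D$.

Let $K_0$ consist of the vertices of $K$ that are corners of cells of $F$. It contains the vertices of $Z$, and each of its members has a neighbor in $D$. By Lemma 2, $K'=K_0\cup\{v\}$ is a clique for some $v\in D$. Every side of a cell of $F$ that is blocked for $K$ is also blocked for $K'$. It follows that $F(K')\subseteq F$ and $D(K')\subseteq D\setminus\{v\}$, contradicting the choice of $K$. ∎

Both parts of the resulting split are sealed. Starting from $S$, we can therefore continue until only single cells remain. Fix the family $\mathcal D$ of the $N-1$ splits obtained in this way.

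For a split $(R;R_1,R_2)$ in $\mathcal D$, three arcs join the ends of the crosscut: two on the boundary of $R$, and the crosscut itself. Let $p$, $q$ and $r$ be the numbers of vertices in the interiors of these arcs, in this order. Let $t\le2$ be the number of ends that are vertices. With the arcs suitably named,
$$b(R)=p+q+t,\qquad b(R_1)=p+r+t,\qquad b(R_2)=q+r+t.\tag{1}$$
The *weight* of the split is
$$g:=\tfrac12(pq+qr+rp).$$

**Proposition 3.** $\;|E(H)|\ge\sum_{\mathcal D}g-2N$.

*Proof.* Let $m(R)$ count the edges of $H$ that have both ends in the closed region $R$ and at least one end in its interior. By Proposition 2,
$$m(R)\ge m(R_1)+m(R_2)+r\,b(R)+\binom r2.$$
Expanding with (1) gives
$$r\,b(R)+\binom r2=g+\frac{b(R_1)^2+b(R_2)^2-b(R)^2}{4}-\frac{t^2}{4}-\frac r2.$$
Sum over $\mathcal D$. The squares of the boundary sizes telescope to a nonnegative number, because $b(S)=0$. Moreover $t^2/4\le1$, and $\sum r\le N$ because each vertex is interior to at most one crosscut. ∎

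## 5. An Isoperimetric Inequality for Splits

This section compares the weight of a split with the progress it makes in dividing the area. Define
$$\Theta(x,y,z):=\tfrac18\left(2xy+2yz+2zx-x^2-y^2-z^2\right).$$
On the convex cone of triples that satisfy the triangle inequalities, the partial derivatives of $\Theta$ are nonnegative. Thus $\Theta$ is monotone on this cone. By (1),
$$g=\Theta\big(b(R)-t,\;b(R_1)-t,\;b(R_2)-t\big).\tag{2}$$

Write $A,A_1,A_2$ for the areas and $s,s_1,s_2$ for the spans of $R,R_1,R_2$. We have $\max(s_1,s_2)\le s\le s_1+s_2$. The *ideal weight* and the *entropy* of the split are
$$\tilde g:=\Theta(2s,2s_1,2s_2)=2s_1s_2-\tfrac12(s_1+s_2-s)^2,
\qquad
\eta:=A_1\log\frac A{A_1}+A_2\log\frac A{A_2}.$$
Entropies telescope, so $\sum_{\mathcal D}\eta=N\log N$. The following bounds are proved in §EC.1.

**Lemma 3.** *For all $A_1,A_2>0$ with $A=A_1+A_2$:*

a. $\eta\le2\sqrt{A_1A_2}$;

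b. $\gamma\eta\le8\sqrt{A_1A}-3A_1$.

The next proposition determines the constant $\gamma$. It is a quadratic relative of the double bubble problem for the $\ell^1$ norm, studied for example by Duncan et al. (2023).

**Proposition 4.** *Every split satisfies*
$$\gamma\eta\le\tilde g+\tfrac14\left(s^2-s_1^2-s_2^2\right).\tag{3}$$

*Proof.* Let $x_0$ be the number of columns that contain cells of both $R_1$ and $R_2$. For $i=1,2$, let $x_i$ be the number that contain cells of $R_i$ only. Define $y_0,y_1,y_2$ in the same way for rows. Put
$$w_i=x_0+x_i,\quad h_i=y_0+y_i,\quad z=x_0+y_0,\quad u=x_1+y_1,\quad v=x_2+y_2.$$
Then $s_1=z+u$, $s_2=z+v$ and $s=z+u+v$, so the right-hand side of (3) equals
$$\Phi:=\tfrac52uv+2z(u+v)+\tfrac54z^2.$$

Each of the $x_0y_0$ cells in a common row and a common column is missing from $R_1$ or from $R_2$. Hence there are $\theta_1,\theta_2\ge0$ with $\theta_1+\theta_2=1$ such that
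$$w_ih_i-\theta_ix_0y_0\ge A_i,\qquad i=1,2.\tag{4}$$
We fix $A_1,A_2,\theta_1,\theta_2$ and prove that $\Phi\ge\gamma\eta$ for all *real* vectors $x,y\ge0$ satisfying (4).

*Reduction to two cases.* We can write
$$\Phi=\tfrac54\left(z+\tfrac45(u+v)\right)^2-\tfrac7{40}(u+v)^2-\tfrac58(u-v)^2.$$
For $\lambda\ge0$, the condition $\Phi\ge\lambda$ on the nonnegative orthant therefore says that a linear function is at least the Euclidean norm of an affine function. This condition defines a convex set. Consequently, on any segment in the orthant, $\Phi$ attains its minimum at an endpoint.

Suppose that $x_0y_0>0$. Keep $x$ fixed and move $(y_0,y_1,y_2)$ along the line with direction
$$\left(1,\;\frac{\theta_1x_0}{w_1}-1,\;\frac{\theta_2x_0}{w_2}-1\right).$$
This leaves both left-hand sides of (4) unchanged. At least one of the last two entries is negative, so the line meets the orthant in a bounded segment. We can thus make some coordinate of $y$ vanish without increasing $\Phi$. If $y_0$ is still positive, we do the same for $x$, keeping $y$ fixed.

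We now have $x_0y_0=0$, or $uv=0$, or, up to symmetry, $x_1=y_2=0$ with $x_0\ge y_0>0$. In the last situation, replace $(x_2,y_2)=(v,0)$ by $(0,v)$. This preserves $\Phi$ and changes $w_2h_2$ from $x_0y_0+vy_0$ to $x_0y_0+vx_0$, so (4) still holds. Now $x_1=x_2=0$, and one more move of $y$ gives $y_0=0$ or $uv=0$. By symmetry, two cases remain.

*Case 1: $y_0=0$.* Here $z=x_0$, $u=x_1+h_1$ and $v=x_2+h_2$. Comparing coefficients shows that
$$\Phi\ge\tfrac54w_1w_2+\tfrac52h_1h_2+2(w_1h_2+w_2h_1).$$
Apply the inequality of arithmetic and geometric means to the first two terms and to the last two. By (4) and Lemma 3(a),
$$\Phi\ge\left(\tfrac5{\sqrt2}+4\right)\sqrt{w_1h_1w_2h_2}\ge2\gamma\sqrt{A_1A_2}\ge\gamma\eta.$$

*Case 2: $u=0$.* Here $w_1h_1=x_0y_0$. Thus (4) gives $A_1\le x_0y_0\le z^2/4$, and adding its two inequalities gives $A\le w_2h_2\le(z+v)^2/4$. With $L=z+v$ we have $\Phi=2zL-\frac34z^2$, which is increasing in $z$ on $[0,L]$. By Lemma 3(b),
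$$\Phi\ge4L\sqrt{A_1}-3A_1\ge8\sqrt{A_1A}-3A_1\ge\gamma\eta.\qquad∎$$

**Example 3.** Ignoring rounding, halving an $a\times\sqrt2a$ rectangle gives $z=a$ and $u=v=a/\sqrt2$. Then $\Phi=(\frac52+2\sqrt2)a^2$ and $\eta=\sqrt2a^2$, so (3) holds with equality.

It is convenient to truncate the correction term in (3). Define
$$\varphi(R):=\min\{s(R)^2/4,\;9|R|\},\qquad\Delta:=\varphi(R)-\varphi(R_1)-\varphi(R_2).$$

**Corollary 1.** *Every split satisfies $\gamma\eta\le\tilde g+\Delta$ and $\Delta\ge-9\eta$.*

*Proof.* If $s^2\le36A$, then $\varphi(R)=s^2/4$, and the first inequality follows from (3). Otherwise $\varphi(R)=9A$, so $\Delta\ge0$. Assume that $s_1\le s_2$. Then $s_2\ge s/2\ge3\sqrt{A_2}$ and $s_1\ge2\sqrt{A_1}$. Since $s_1+s_2-s\le s_1$,
$$\tilde g\ge\tfrac32s_1s_2\ge9\sqrt{A_1A_2}\ge\gamma\eta.$$

For the second inequality, $\varphi$ is monotone under inclusion, so $\Delta\ge-9\min(A_1,A_2)\ge-9\eta$. ∎

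## 6. The Optimal Constant

It remains to compare $g$ with $\tilde g$. The comparison can fail for a region that touches the frame, where its boundary has no vertices. It can also fail when one part is so small that the term $t$ in (2) matters.

Let $\ell=\log N$. We call a split in $\mathcal D$ *regular* if $R$ does not touch the frame and $s_1,s_2\ge\ell$. The following lemma, proved in §EC.2, shows that the other splits carry little entropy.

**Lemma 4.** *If $|E(H)|\le4N\ell$, then the irregular splits have total entropy $O(N\log\ell)$.*

**Proposition 5.** $\;|E(H)|\ge\gamma\mu^2N\log N-O(N\log\log N)$.

*Proof.* We may assume that $N$ is large. Since $\gamma<4$, we may also assume that $|E(H)|\le4N\ell$.

The terms $\Delta$ telescope, so $\sum_{\mathcal D}\Delta\le\varphi(S)\le9N$. By Corollary 1, a regular split satisfies $\gamma\eta\le\tilde g+\Delta$, and an irregular split satisfies $\gamma\eta\le(\gamma+9)\eta+\Delta$. Summing and applying Lemma 4, we obtain
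$$\gamma N\ell=\gamma\sum_{\mathcal D}\eta\le\sum_{\text{regular}}\tilde g+O(N\log\ell).$$

Let $R'$ be any of the three regions of a regular split. Its boundary avoids the frame, so exactly a fraction $\mu$ of its lattice points are vertices. Since $s(R')\ge\ell$ and $\mu\ge\frac12$,
$$b(R')-t\ge2\mu s(R')-2\ge2\mu\left(1-\tfrac2\ell\right)s(R').$$
By (2) and the monotonicity of $\Theta$, we have $g\ge\mu^2(1-2/\ell)^2\tilde g$. All weights are nonnegative, so the result follows from Proposition 3. ∎

**Theorem 1.** *For every convex polygon $\Omega$ and $\mu\in\{1,\frac12\}$,*
$$\operatorname{fill}\big(M_\mu(n\Omega)\big)=2\gamma\mu^2|\Omega|\,n^2\log n+O(n^2\log\log n).$$
*In particular, up to $O(n^2\log\log n)$, the minimum fill of the $n\times n$ grid is*

a. $\left(2+\frac{5\sqrt2}4\right)n^2\log n$ *for the five-point grid;*

b. $\left(4+\frac{5\sqrt2}2\right)n^2\log n$ *for the nine-point grid.*

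*Proof.* The mesh has $O(n^2)$ edges, so we may count all edges of a chordal supergraph. The upper bound is Proposition 1.

For the lower bound, tile the plane with lattice squares of side $k=\lfloor n/\log n\rfloor$. At least $(|\Omega|n^2-O(nk))/k^2$ of them lie in $n\Omega$. Their interiors are disjoint, and each interior induces a chordal subgraph in any chordal supergraph of the mesh. By Proposition 5, each of these subgraphs has at least
$$2\gamma\mu^2k^2\log n-O(k^2\log\log n)$$
edges. Summing proves the formula. Statements (a) and (b) follow from Example 1. ∎

## 7. Conclusion

We have determined the leading term of the minimum chordal completion of five-point and nine-point meshes. Chordality forces every completion to contain a recursive dissection by curves. A sharp inequality for a single split then shows that, to leading order, no such dissection improves on halving rectangles of aspect ratio $\sqrt2$. The leading constant of classical nested dissection exceeds the optimum by about 2.8%.

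Our upper bound has error $O(n^2)$, while the lower bound has error $O(n^2\log\log n)$, and we leave this gap open. The optimal constants for triangular meshes and for the number of arithmetic operations are also left open.

## References

Agrawal A, Klein P, Ravi R (1993) Cutting down on fill using nested dissection: Provably good elimination orderings. *Graph Theory and Sparse Matrix Computation*, 31–55 (Springer).

Bergman D, Cardonha CH, Cire AA, Raghunathan AU (2016) On the minimum chordal completion polytope. arXiv:1612.01966.

Bouchitté V, Mazoit F, Todinca I (2003) Chordal embeddings of planar graphs. *Discrete Math.* 273:85–102.

Chung FRK, Mumford D (1994) Chordal completions of planar graphs. *J. Combin. Theory Ser. B* 62(1):96–106.

Duncan P, O'Dwyer R, Procaccia EB (2023) An elementary proof for the double bubble problem in $\ell^1$ norm. *J. Geom. Anal.* 33.

Fomin FV, Philip G, Villanger Y (2015) Minimum fill-in of sparse graphs: Kernelization and approximation. *Algorithmica* 71(1):1–20.

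George A (1973) Nested dissection of a regular finite element mesh. *SIAM J. Numer. Anal.* 10(2):345–363.

Hoffman AJ, Martin MS, Rose DJ (1973) Complexity bounds for regular finite difference and finite element grids. *SIAM J. Numer. Anal.* 10(2):364–369.

Lipton RJ, Rose DJ, Tarjan RE (1979) Generalized nested dissection. *SIAM J. Numer. Anal.* 16(2):346–358.

Rose DJ (1972) A graph-theoretic study of the numerical solution of sparse positive definite systems of linear equations. *Graph Theory and Computing*, 183–217 (Academic Press).

Seymour PD, Thomas R (1994) Call routing and the ratcatcher. *Combinatorica* 14(2):217–241.

Topsøe F (2001) Bounds for entropy and divergence for distributions over a two-element set. *J. Inequal. Pure Appl. Math.* 2(2), Article 25.

Yannakakis M (1981) Computing the minimum fill-in is NP-complete. *SIAM J. Algebraic Discrete Methods* 2(1):77–79.

# Supplement: Proofs of Statements

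## EC.1. Additional Proofs for Section 5

*Proof of Lemma 3.* Let $\operatorname{Ent}(x)=-x\log x-(1-x)\log(1-x)$, so that $\eta=A\operatorname{Ent}(A_1/A)$. Topsøe (2001) proved that
$$\operatorname{Ent}(x)\le\big(4x(1-x)\big)^{1/\ln4}\qquad\text{for }0\le x\le1.$$
Since $1/\ln4>\frac12$, this implies (a).

For (b), put $\sigma=\sqrt{A_1/A}$. We must show that $\gamma\operatorname{Ent}(\sigma^2)\le8\sigma-3\sigma^2$ on $[0,1]$. Note that $\gamma<3.77$. If $\sigma\le0.15$, then (a) gives
$$\gamma\operatorname{Ent}(\sigma^2)\le7.54\,\sigma\le8\sigma-3\sigma^2.$$

For larger $\sigma$, we bound the concave function $\operatorname{Ent}$ by its tangents at $\frac19$, $\frac13$ and $\frac12$. Since $\log\frac98<0.17$ and $\log\frac32<0.585$, we have $\operatorname{Ent}(\sigma^2)\le T(\sigma)$ for each function $T$ below.

| Interval | $T(\sigma)$ | $3.77\,T$ at the endpoints, rounded up | $8\sigma-3\sigma^2$ at the endpoints |
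|---|---|---|---|
| $[0.15,\,0.45]$ | $0.17+3\sigma^2$ | $0.90,\ 2.94$ | $1.1325,\ 2.9925$ |
| $[0.45,\,0.7]$ | $0.585+\sigma^2$ | $2.97,\ 4.06$ | $2.9925,\ 4.13$ |
| $[0.7,\,1]$ | $1$ | $3.77,\ 3.77$ | $4.13,\ 5$ |

In each row, $8\sigma-3\sigma^2-3.77\,T(\sigma)$ is concave and positive at both endpoints. It is therefore positive on the whole interval. ∎

## EC.2. Additional Proofs for Section 6

We first give a boundary estimate that also applies to regions touching the frame.

**Lemma EC.1.** *Every region $R\subseteq S$ satisfies*
$$b(R)+2\ge\tfrac18\min\big\{s(R),\sqrt{N-|R|}\big\}.$$

*Proof.* Let $L$ be the number of sides that separate a cell of $R$ from a cell of $S\setminus R$. A row or column is *mixed* if it has cells of both kinds, and *full* if it lies in $R$. Then $L$ is at least the number of mixed rows and columns.

If there is both a full row and a full column, then every row and column that meets $S\setminus R$ is mixed, so $L\ge2\sqrt{N-|R|}$. If there is a full row but no full column, or conversely, then $L\ge k\ge s(R)/2$. If there is neither, then $L\ge s(R)$.

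It remains to show that $b(R)\ge(L-8)/4$. If the boundary of $R$ avoids the frame, then $b(R)\ge L/2$. Otherwise, the $L$ sides form arcs whose ends lie on the frame and whose inner points do not. Such an arc with $j\ge3$ sides contains at least $\lfloor(j-1)/2\rfloor\ge j/4$ vertices. Since $k\ge3$, any shorter arc has two sides and cuts off a corner cell of $S$. There are at most four of these. ∎

*Proof of Lemma 4.* We may assume that $N$ is large. By Proposition 3, $\sum_{\mathcal D}g=O(N\ell)$. For each split write $a=\min(A_1,A_2)$. We divide the irregular splits into three classes.

*Class 1: $N-A<N/\ell$.* The regions with this property contain more than half of the cells, so they form a chain that starts at $S$. Their splits divide $S$ into the two parts of the last split and further parts of total area less than $N/\ell$. The total entropy of these splits is $\sum|P|\log(N/|P|)$, summed over all these parts $P$. It is at most $2N+(N/\ell)\,\ell=3N$.

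*Class 2: $N-A\ge N/\ell$ and $a\le s^2/\ell^6$.* We have $\eta\le a\log(eA/a)\le a\log(s^2/a)$. Since $\log y=O(y^{1/6})$,
$$\eta=O\big(\sqrt a\,s\,(a/s^2)^{1/3}\big)=O\big(\sqrt a\,s/\ell^2\big).$$

As $s\le2k$, Lemma EC.1 gives $b(R)+2\ge s/(16\sqrt\ell)$. Since $s\ge\ell^3\sqrt a$ and $\ell$ is large, it follows that $b(R)-2\ge s/\ell\ge\sqrt a$. Hence
$$\eta=O\big(\sqrt a\,(b(R)-2)/\ell\big).\tag{EC.1}$$

Suppose first that $a\ge64^2$. Each $R_i$ has span at least $\sqrt a$ and omits at least $a$ cells of $S$. Lemma EC.1 then gives $b(R_i)-2\ge\sqrt a/16$. Thus all three of the sums $p+q$, $p+r$ and $q+r$ are at least $\sqrt a/16$, and the largest is at least $b(R)-2$. If $n_1\le n_2\le n_3$ are $p,q,r$ in increasing order, then
$$g\ge\tfrac12n_3(n_1+n_2)\ge\tfrac14(n_2+n_3)(n_1+n_2)\ge\tfrac1{64}\sqrt a\,(b(R)-2).$$
By (EC.1), $\eta=O(g/\ell)$, so these splits have total entropy $O(N)$.

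Suppose next that $a<64^2$. If the crosscut contains a vertex $v$, then $b(R)\le\deg_H(v)+1$ by Proposition 2, and (EC.1) gives $\eta=O(\deg_H(v)/\ell)$. Different crosscuts share no side, so $v$ lies on at most four of them. These splits therefore have total entropy $O(|E(H)|/\ell)=O(N)$. A crosscut with no vertex contains a side that touches the frame. There are at most $4k$ such splits, and each has $\eta=O(\ell)$.

*Class 3: the remaining irregular splits.* These satisfy $a>s^2/\ell^6$. Distribute the entropy of each split among its cells by charging $\log(A/A_i)$ to every cell of $R_i$. For a fixed cell, the charges telescope along the chain of regions that contain it, and their sum over all of $\mathcal D$ is $\ell$. Every split in this class is of one of the following kinds.

- *It has $\min(s_1,s_2)<\ell$.* Then $a<\ell^2$, so $A\le s^2<\ell^8$. Splits with $A<\ell^8$ charge each cell at most $8\log\ell$ in total.
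- *It touches the frame and has $s\le k/\ell$.* Since $R$ is connected, it lies within distance $k/\ell$ of the frame. At most $4N/\ell$ cells lie there, and each is charged at most $\ell$ in total.
- *It has $s>k/\ell$.* Then both parts have area greater than $N/\ell^8$. Such splits charge each cell at most $8\log\ell$ in total.

The three classes together have entropy $O(N\log\ell)$. ∎
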